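# A short proof of Shelah's zero-one law for random graphs with edge probabilities decaying with distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that the random graph on $\{1,\dots,n\}$ with edge probabilities $|i-j|^{-\alpha}$, where $\alpha\in(0,1)$ is irrational, obeys the first-order zero-one law. We give a short self-contained proof. It uses a decomposition of an arbitrary graph into clusters with a sparse quotient, an inequality for minimum spanning trees, and the inequalities of Harris and Janson. The same method proves Shelah's two companion theorems for graphs with a successor relation.

## 1. Introduction

Fix an irrational $\alpha\in(0,1)$. Put $p_\ell=\ell^{-\alpha}$ for $\ell\ge2$, and fix any $p_1\in[0,1]$. (Shelah's main case is $p_1=p_2$.) Let $G_n$ be the graph on $[n]=\{1,\dots,n\}$ in which each pair $\{i,j\}$ is an edge independently with probability $p_{|i-j|}$.

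**Theorem A (Shelah).** For every first-order sentence $\varphi$ in the language of graphs, $\Pr(G_n\models\varphi)$ tends to $0$ or to $1$.

**Theorem B (Shelah).**

1. If $G_n$ is expanded by the successor relation, the probability of every first-order sentence converges.
2. If the distance and the successor relation are both taken cyclically modulo $n$, that probability tends to $0$ or to $1$.

### Previous work

Shelah and Spencer [10] proved the zero-one law for $G(n,n^{-\alpha})$. Baldwin and Shelah [1] recast it in terms of generic extension axioms. Łuczak and Shelah [6] studied limit laws when the edge probability depends on distance.

Theorems A and B are proved in Shelah's two papers [8, 9], which total 80 pages. I know of no other proof. Part I develops a general framework for quantifier elimination. Part II verifies its hypotheses through a multiscale first-moment analysis, upper and lower estimates for numbers of extensions, and a "finite compactness" lemma based on $\Delta$-systems and Ramsey's theorem. The difficulty is that every finite graph appears in $G_n$ on some short interval. Closures of tuples therefore have unbounded size, unlike in [10].

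### What is new

The contribution of this paper is the proof. We keep Shelah's weights, which count blocks of a partition in place of vertices, and his plan of reducing formulas to statements about closures. The extension axioms are of the kind used in [1, 10]. We use no result of these papers, and we replace the three main technical steps.

* **Clusters replace finite compactness.** Every graph splits canonically into clusters with few edges between them (Lemma 2). Hence a closure meets only finitely many new clusters (Lemma 3). In a saturated model its intersections with them are automatically definable.
* **One spanning-tree inequality replaces the multiscale analysis** (Lemma 6).
* **Harris's inequality replaces extension counting.** We show that the first system of about $\log^2n$ well-separated copies of an extension contains a generic copy (Proposition 7).

Sections 2–4 prove Theorem A and give explicit axioms for the limit theory. Section 5 proves Theorem B.

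### Standard tools

We use two inequalities for a random graph $G$ with independent edges.

* **Harris [3].** Two decreasing events are nonnegatively correlated. An increasing event and a decreasing event are nonpositively correlated.
* **Janson [5].** Let $(F_a)$ be a finite indexed family of sets of pairs. Put $\mu=\sum_a\Pr(F_a\subseteq G)$ and $\Delta=\sum\Pr(F_a\cup F_b\subseteq G)$, summed over ordered pairs with $a=b$ or $F_a\cap F_b\ne\emptyset$. Then $G$ contains no $F_a$ with probability at most $\exp(-\mu^2/2\Delta)$.

From logic we use compactness, $\omega$-saturated elementary extensions and back-and-forth systems; see [4]. We write $\equiv_r$ for agreement on formulas of quantifier rank at most $r$. For tuples of a given length, each $\equiv_r$-class is defined by one formula. We allow the empty structure, and we identify a vertex set with the substructure it induces. We also need the following fact.

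* **Composition.** Suppose $H=H_1\cup H_2$, the tuple $\bar c$ lists $H_1\cap H_2$, every edge lies in $H_1$ or in $H_2$, and $b\in H_2$. Then the $\equiv_r$-classes of $(H_1,\bar c)$ and $(H_2,\bar c,b)$ determine that of $(H,\bar c,b)$. To see this, play the two Ehrenfeucht–Fraïssé games side by side.

"With high probability" means with probability tending to $1$.

## 2. Rigid sets and clusters

In this section $M$ is a possibly infinite multigraph with finite edge multiplicities, and $A$ is a finite set of vertices. For a set $F$ of edges, $V(F)$ is the set of their ends. We say that $F$ *touches* $X$ if $V(F)\cap X\ne\emptyset$. An edge *leaves* $U$ if exactly one of its ends is in $U$.

**Definition.** Let $\beta>0$. A finite edge set $F$ is *$\beta$-rigid over $A$* if, for any $k$ disjoint nonempty sets $U_1,\dots,U_k\subseteq V(F)\setminus A$, at least $k/\beta$ edges of $F$ leave one or more of the $U_i$. *Rigid* means $\alpha$-rigid.

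This is essentially Shelah's relation $\le_i^*$. The following facts are immediate from the definition.

**(R1)** Rigidity of $F$ depends on $A$ only through $A\cap V(F)$. It is preserved by enlarging $A$, and by adding or deleting edges with both ends in $A$. Every connected component of a rigid set is rigid and touches $A$.

**(R2)** If $v\in V(F)$, then $F$ is rigid over $\{v\}$ exactly when every partition of $V(F)$ into $k+1$ parts has at least $k/\alpha$ edges of $F$ between different parts. This condition does not depend on $v$.

The condition in (R2) says that $F$ has *strength* at least $1/\alpha$, in the sense of network theory [2].

**Lemma 1.** If $F$ is $\beta$-rigid over $A$, and $F'$ is $\beta$-rigid over a subset of $A\cup V(F)$, then $F\cup F'$ is $\beta$-rigid over $A$.

*Proof.* Take $k$ disjoint nonempty subsets of $V(F\cup F')\setminus A$, and suppose that $j$ of them meet $V(F)$. At least $j/\beta$ edges of $F$ leave these. The other sets lie in $V(F')\setminus(A\cup V(F))$. So at least $(k-j)/\beta$ edges of $F'$ leave them, and none of those edges is in $F$. ∎

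Define
$$\mathrm{cl}_t(A)=A\cup\bigcup\{V(F): F\text{ is rigid over }A,\ |F|\le t\},\qquad \mathrm{cl}(A)=\bigcup_t\mathrm{cl}_t(A).$$
In graphs, $y\in\mathrm{cl}_t(\bar x)$ is expressed by a first-order formula. Note that $\mathrm{cl}(\emptyset)=\emptyset$.

By (R1), (R2) and Lemma 1, the relation $u\in\mathrm{cl}(\{v\})$ is an equivalence relation. Call its classes *clusters*.

**Lemma 2.** Any $k+1$ distinct clusters have at most $k/\alpha$ edges between them.

*Proof.* For a partition $\pi$ of a finite vertex set, let $e(\pi)$ count the edges between different parts. Call a finite nonempty set *strong* if all its partitions satisfy $\alpha e(\pi)\ge|\pi|-1$. By (R2), a strong set lies in one cluster. By Lemma 1 and (R2), every finite subset of a cluster lies in a strong set.

Let $Y$ be a finite set of edges between the given clusters. Choose strong sets $W_0,\dots,W_k$, one in each cluster, that together cover $V(Y)$. Let $\pi$ maximize $|\pi|-\alpha e(\pi)$ among partitions of $\bigcup W_i$.

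Splitting a part cannot increase this value, so every part of $\pi$ is strong. Hence $\pi$ refines $\{W_0,\dots,W_k\}$. Since $W_i$ is strong, merging the parts inside $W_i$ does not decrease the value. So $\{W_0,\dots,W_k\}$ is also a maximizer. Comparing it with the one-part partition gives $k+1-\alpha|Y|\ge1$. ∎

Form $M/A$ by adding a new vertex $*$ and identifying all vertices of $A$ with it. Keep parallel edges and discard loops. An edge set is rigid over $A$ exactly when its image is rigid over $\{*\}$. So the cluster of $*$ corresponds to $\mathrm{cl}(A)$.

The next proof is the finite closure argument of [10], applied to clusters in place of vertices.

**Lemma 3.** For every vertex $b$ and every $t\ge1$, the set $\mathrm{cl}_t(A\cup\{b\})$ meets only finitely many clusters of $M/A$.

*Proof.* For a finite nonempty family $\mathcal U$ of clusters of $M/A$, let $e(\mathcal U)$ count the edges between them. By Lemma 2, the quantity $|\mathcal U|-1-\alpha e(\mathcal U)$ is nonnegative. Start with the clusters of $*$ and $b$, for which it is at most $1$.

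Suppose that $F$ is rigid over $A\cup\{b\}$, has at most $t$ edges, and touches exactly $j\ge1$ clusters outside $\mathcal U$. Add these clusters to $\mathcal U$. By rigidity, applied to their intersections with $V(F)$, at least $j/\alpha$ edges of $F$ are newly counted in $e(\mathcal U)$. In particular $j\le t$, and our quantity drops by at least
$$\delta=\min_{1\le j\le t}\bigl(\alpha\lceil j/\alpha\rceil-j\bigr).$$
Since $\alpha$ is irrational, $\delta>0$. So after at most $1/\delta$ steps no such $F$ remains. ∎

## 3. A complete set of axioms

A *template* is a finite graph $B$ whose vertices are partitioned into a possibly empty set $B_0$ of *roots* and nonempty *blocks* $B_1,\dots,B_k$, where $k\ge0$. For $J\subseteq[k]$, let $e(J)$ count the edges joining two different sets among the $B_j$ with $j\in J\cup\{0\}$. The template is *safe* if
$$w(J):=|J|-\alpha e(J)>0\quad\text{for every nonempty }J\subseteq[k].$$
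Edges inside a block are unrestricted.

Let $f$ be an injection of $B_0$ into a graph $M$, with image $A$. A *placement* is an injection $g:B\to M$ extending $f$. Write $X=g(B\setminus B_0)$. The *prescribed edges* of $g$ are the images of the edges of $B$ not inside $B_0$. The placement is a *copy* if these are all edges of $M$.

A *$t$-spoiler* of a copy is a connected set of at most $t$ edges of $M$, none prescribed, that is rigid over $A\cup X$ and touches $X$. A copy is *$t$-generic* if it has no $t$-spoiler.

For safe $B$ and $t\ge1$, the *extension axiom* $\mathrm{Ext}(B,t)$ says that every injection of $B_0$ extends to a $t$-generic copy of $B$. It is a first-order sentence.

**Lemma 4.** Every $(s+1)$-generic copy of a safe template satisfies:

* (a) $\mathrm{cl}_t(A\cup X)\subseteq X\cup\mathrm{cl}_t(A)$ for all $t\le s$;
* (b) $X\cap\mathrm{cl}_s(A)=\emptyset$;
* (c) every edge from $X$ to $X\cup\mathrm{cl}_s(A)$ is prescribed.

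*Proof.* Let $F$ be rigid over $A\cup X$ with $|F|\le s$, and delete its prescribed edges. The remaining components are rigid by (R1), and they are not spoilers. So they avoid $X$ and are rigid over $A$. This proves (a). It also shows that all edges of $F$ at $X$ are prescribed.

For (b), suppose that such an $F$ is rigid over $A$ and touches $X$. Let $J\subseteq[k]$ index the nonempty sets $V(F)\cap g(B_j)$. At most $e(J)<|J|/\alpha$ edges of $F$ leave these sets, a contradiction.

For (c), let $xv$ be an unprescribed edge with $x\in X$. If $v\in A\cup X$, this edge is itself a spoiler. If $v\in\mathrm{cl}_s(A)\setminus A$, choose a connected $F$, rigid over $A$, with $|F|\le s$ and $v\in V(F)$. By (b), $F$ avoids $X$. By Lemma 1, $F\cup\{xv\}$ is a spoiler. ∎

Let $T$ consist of all extension axioms and all sentences that are true in every finite graph.

**Proposition 5.** Any two models of $T$ are elementarily equivalent.

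*Proof.* Call a formula $\varphi(\bar x)$ *$t$-local* if, for every graph $M$ and tuple $\bar a$, the truth value of $\varphi(\bar a)$ is the same in all induced subgraphs of $M$ containing $\mathrm{cl}_t(\bar a)$. Call it *local* if it is $t$-local for some $t\ge1$. Local formulas include the atomic ones and are closed under Boolean operations. Relativizing all quantifiers of a formula to $\mathrm{cl}_t(\bar x)$ gives a $t$-local formula.

We may assume that the two models $M,M'$ are $\omega$-saturated. Write $\bar a\approx\bar a'$ if the tuples $\bar a$ in $M$ and $\bar a'$ in $M'$ satisfy the same local formulas. The empty tuples are related, since $\mathrm{cl}(\emptyset)=\emptyset$. We show that $\approx$ is a back-and-forth system. By symmetry and saturation, it suffices to prove the following.

> If $\bar a\approx\bar a'$, $\varphi$ is $t$-local and $M\models\varphi(\bar a,b)$, then $M'\models\varphi(\bar a',b')$ for some $b'$.

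*Step 1: decompose the closure.* Put
$$K=\mathrm{cl}(\bar a),\qquad D=\mathrm{cl}_t(\bar ab),\qquad N=D\setminus K.$$
By Lemma 3, the clusters of $M/\bar a$ cut $N$ into finitely many nonempty pieces $N_1,\dots,N_k$.

The set $K$ and each of these $k$ clusters is an increasing union of a sequence of definable sets. The only parameters needed are $\bar a$ and one vertex from each $N_j$. These $k+1$ disjoint unions cover the definable set $D$. By saturation, they cover it at a finite stage. Hence each $N_j$ is definable, and $D\cap K\subseteq\mathrm{cl}_s(\bar a)$ for all large $s$.

By Lemma 2, $N$ has only finitely many neighbours in $K$. Let $\bar c$ list $\bar a$, then these neighbours, and also $b$ if $b\in K$. Consider the graph $\bar c\cup N$ with roots $\bar c$ and blocks $N_j$. Its blocks may be infinite, but it satisfies the safety inequalities, by Lemma 2 and the irrationality of $\alpha$.

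*Step 2: transfer the roots.* By Lemma 1, for some $h$,
$$\text{some rigid set over }\bar a\text{ with at most }h\text{ edges covers }\bar c\setminus\bar a.\tag{1}$$
Choose $s\ge h+t$ so that $L=\mathrm{cl}_s(\bar a)$ contains $D\cap K$, and put $L'=\mathrm{cl}_s(\bar a')$. Let $r$ be at least the quantifier ranks of $\varphi$ and of (1).

Since $\bar a\approx\bar a'$, the structures $(L,\bar a)$ and $(L',\bar a')$ are elementarily equivalent. So some tuple $\bar c'$ in $L'$ extending $\bar a'$ satisfies
$$(L,\bar c)\equiv_r(L',\bar c').\tag{2}$$
Statement (1) holds in $L$, so it transfers to $\bar c'$. By Lemma 1, $\mathrm{cl}_t(\bar c')\subseteq L'$.

*Step 3: make the blocks finite.* The following conditions form one first-order statement about $\bar c$, $b$ and the parameters defining the $N_j$:

* the $N_j$ are nonempty, pairwise disjoint and disjoint from $\bar c$, and $b\in\bar c\cup N$;
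* the number of edges between any two of $\bar c,N_1,\dots,N_k$ has the finite value it has in $M$;
* $(\bar c\cup N,\bar c,b)$ has the $\equiv_r$-class it has in $M$.

The existential closure of this statement holds in $M$. So it holds in some finite graph, since otherwise its negation would be in $T$. This gives a safe template $B$, with roots listed by $\bar c^*$, and a vertex $b^*$ such that $(B,\bar c^*,b^*)\equiv_r(\bar c\cup N,\bar c,b)$.

*Step 4: embed.* The map $\bar c^*\mapsto\bar c'$ is an isomorphism of induced subgraphs. Extend it to an $(s+1)$-generic copy $g$ of $B$ in $M'$. Let $X$ be the image of the blocks, and put $b'=g(b^*)$. By Lemma 4(c) the copy is induced, so
$$(\bar c\cup N,\bar c,b)\equiv_r(\bar c'\cup X,\bar c',b').\tag{3}$$
By Lemma 4(b,c), $X$ is disjoint from $L'$ and has no edges to $L'\setminus\bar c'$. Likewise $N$ is disjoint from $L$ and has no edges to $L\setminus\bar c$. Composing (2) and (3) gives
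$$(L\cup N,\bar a,b)\equiv_r(L'\cup X,\bar a',b').$$
The left side contains $\mathrm{cl}_t(\bar ab)$. The right side contains $\mathrm{cl}_t(\bar a'b')$, because by Lemma 4(a)
$$\mathrm{cl}_t(\bar a'b')\subseteq X\cup\mathrm{cl}_t(\bar c')\subseteq X\cup L'.\tag{4}$$
As $\varphi$ is $t$-local, $M'\models\varphi(\bar a',b')$. ∎

## 4. The axioms hold with high probability

The *length* of a pair $e=\{i,j\}$ is $|e|=|i-j|$. For every set $F$ of pairs,
$$\Pr(F\subseteq G_n)\le\prod_{e\in F}|e|^{-\alpha}.$$
The use of a minimum spanning tree below is borrowed from power counting for Feynman integrals; see [7].

**Lemma 6.** Let $0<\beta<\gamma$ and $h\ge1$. There is a constant $C$ such that, for every $n$ and every nonempty $R\subseteq[n]$,
$$\sum_F\ \prod_{e\in F}|e|^{-\gamma}\le C|R|^{2h},$$
where $F$ ranges over the sets of at most $h$ pairs that are $\beta$-rigid over $R$.

*Proof.* The multigraph $F/R$ is connected. Let $\tau$ be a minimum spanning tree of it, with edges keeping their original lengths.

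Fix $x\ge1$, and suppose that the edges of length at most $x$ split the vertices of $F/R$ into $k+1$ components. By Kruskal's greedy construction, exactly $k$ edges of $\tau$ are longer than $x$. By rigidity, applied to the $k$ components not containing $*$, at least $k/\beta$ edges of $F$ are longer than $x$. Integrating against $dx/x$ over $[1,\infty)$ gives
$$\sum_{e\in F}\log|e|\ge\frac1\beta\sum_{e\in\tau}\log|e|,\qquad\text{so}\qquad\prod_{e\in F}|e|^{-\gamma}\le\prod_{e\in\tau}|e|^{-\gamma/\beta}.$$

The set $F$ is determined by three pieces of data:

* its isomorphism type, with $\tau$ and $R\cap V(F)$ marked, for which there are $O_h(1)$ choices;
* the positions of the marked vertices, for which there are at most $|R|^{2h}$ choices;
* the signed lengths of the edges of $\tau$.

Summing over the signed lengths gives at most $\bigl(2\sum_{j\ge1}j^{-\gamma/\beta}\bigr)^h<\infty$. ∎

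**Proposition 7.** Each extension axiom $\mathrm{Ext}(B,t)$ holds in $G_n$ with high probability.

*Proof.* We may assume that $B$ has $k\ge1$ blocks. Fix an injection $f:B_0\to[n]$ with image $A$. By the union bound, it suffices to show that $f$ fails to extend to a $t$-generic copy with probability $o(n^{-|A|})$. All estimates below are uniform in $f$, and $n$ is large.

*Step 1: many separated copies.* Put $m=\lceil\log^2n\rceil$ and $\ell=\lfloor n/\log^3n\rfloor$. Choose intervals $I_{ij}\subseteq[n]$ of length $\ell$, for $i\in[m]$ and $j\in[k]$, at distance at least $\ell$ from one another and from $A$.

A *slot* for $B_j$ is a bijection of $B_j$ onto an arithmetic progression with difference $t+1$. Fix $\Theta(\ell)$ disjoint slots for $B_j$ in each $I_{ij}$. An *$i$-placement* extends $f$ by one slot from each of $I_{i1},\dots,I_{ik}$.

A prescribed edge inside a block has probability $\Theta(1)$. Every other prescribed edge has probability $n^{-\alpha+o(1)}$. So the expected number of $i$-placements that are copies is $\mu=n^{w([k])+o(1)}$.

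Two placements with no common slot share no prescribed edge. The ordered pairs that agree exactly on the blocks in $J\ne\emptyset$ contribute at most
$$n^{2k-|J|-\alpha(2e([k])-e(J))+o(1)}=\mu^2n^{-w(J)+o(1)}$$
to Janson's $\Delta$. By safety, there is a constant $\eta>0$ such that some $i$-placement is a copy with probability at least $1-\exp(-n^{\eta})$.

A *system* is a sequence $\sigma=(g_1,\dots,g_m)$ in which $g_i$ is an $i$-placement. Let $P_\sigma$ be the set of all its prescribed edges, and call $\sigma$ *present* if $P_\sigma\subseteq G_n$. We have shown that some system is present with probability $1-n^{-\omega(1)}$.

*Step 2: a fixed system is rarely spoiled.* Fix $\sigma$. Put $X_i=g_i(B\setminus B_0)$ and $R=A\cup X_1\cup\dots\cup X_m$. An *$i$-threat* is a connected set of at most $t$ pairs, disjoint from $P_\sigma$, that is rigid over $R$ and touches $X_i$.

Every $t$-spoiler of $g_i$ contains an $i$-threat. Indeed, deleting $P_\sigma$ from it removes no edge at $X_i$, and by (R1) the remaining components are rigid over $R$.

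Let $\mathcal B_\sigma$ be the event that $G_n$ contains an $i$-threat for every $i$. We claim that, uniformly in $\sigma$,
$$\Pr(\mathcal B_\sigma)=o(n^{-|A|}).\tag{5}$$

Since $\alpha$ is irrational, we can choose $0<\beta<\gamma<\alpha$ so that no fraction with denominator at most $t$ lies in $(\beta,\alpha]$. Then every rigid set with at most $t$ edges is $\beta$-rigid. Fix an integer $q$ with $q(\alpha-\gamma)/2>|A|$.

Call a pair *long* if its length exceeds $\sqrt n$. Call a threat *long* if it contains a long pair, and *short* otherwise. Let $Z_i$ be the set of vertices within distance $t\sqrt n$ of $X_i$. The $Z_i$ are disjoint, and $Z_i\cap R=X_i$.

*Short threats.* A short $i$-threat $F$ lies in $Z_i$, so it is rigid over $X_i$. By Lemma 6 with exponent $\alpha$, the sum of $\Pr(F\subseteq G_n)$ over all short $i$-threats is at most a constant $C$.

Each such $F$ contains a pair of length at least $2$. Otherwise it would be a path on at most $t+1$ consecutive integers. It would then have only one vertex in $X_i$, and an end of the path outside $X_i$ would violate rigidity. Thus $\Pr(F\subseteq G_n)\le p_2<1$. By Harris's inequality, $G_n$ contains no short $i$-threat with probability at least
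$$\prod_F\bigl(1-\Pr(F\subseteq G_n)\bigr)\ge e^{-C/(1-p_2)}=:c>0.$$
These events are independent for different $i$. Split $[m]$ into $2q$ nearly equal groups. Except with probability at most $2q(1-c)^{\lfloor m/2q\rfloor}=n^{-\omega(1)}$, every group has an index with no short threat in $G_n$. In that case, $\mathcal B_\sigma$ forces $G_n$ to contain long threats for $2q$ different indices.

*Long threats.* By connectedness, a long $i$-threat has a long pair with an end in $Z_i$. So a union $F$ of long threats for $2q$ different indices contains at least $q$ long pairs. Therefore
$$\Pr(F\subseteq G_n)\le n^{-q(\alpha-\gamma)/2}\prod_{e\in F}|e|^{-\gamma}.$$
Such an $F$ has at most $2qt$ pairs, and it is $\beta$-rigid over $R$ by Lemma 1. By Lemma 6, $G_n$ contains one with probability
$$O\bigl(n^{-q(\alpha-\gamma)/2}\,|R|^{4qt}\bigr)=o(n^{-|A|}),$$
since $|R|=O(\log^2n)$. This proves (5).

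*Step 3: take the first system.* Fix a linear order on the systems. Let $\mathcal E_\sigma$ be the event that $\sigma$ is the first one present.

Condition on $P_\sigma\subseteq G_n$. The other pairs remain independent. The event that no earlier system is present is decreasing in them. The event $\mathcal B_\sigma$ is increasing and does not depend on the pairs in $P_\sigma$. Harris's inequality gives
$$\Pr(\mathcal E_\sigma\cap\mathcal B_\sigma)\le\Pr(\mathcal E_\sigma)\Pr(\mathcal B_\sigma).$$
If $\sigma$ is present and $\mathcal B_\sigma$ fails, one of its copies is $t$-generic. The events $\mathcal E_\sigma$ are disjoint. So $f$ has no $t$-generic extension with probability at most
$$n^{-\omega(1)}+\max_\sigma\Pr(\mathcal B_\sigma)=o(n^{-|A|}).\qquad ∎$$

**Proof of Theorem A.** By Proposition 7, each sentence of $T$ holds with high probability. By Proposition 5 and compactness, one of $\varphi$ and $\neg\varphi$ follows from finitely many sentences of $T$. ∎

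**Remark.** The proof works for any independent edge probabilities with $p_n(e)\le C|e|^{-\alpha}$ and
$$\max(cn^{-\alpha},c_{|e|})\le p_n(e)\le1-c\qquad\text{for }|e|\ge2,$$
where $C,c,c_2,c_3,\dots$ are positive constants. All these models have the same limit theory, axiomatized by $T$. This includes $p_n(e)=n^{-\alpha}+2^{-|e|}$, for which that conclusion was announced in the introduction of [8].

## 5. Adding the successor relation

We prove Theorem B, treating the line and the circle together. Write $E$ for adjacency and $S$ for successor. On the circle, lengths are cyclic distances. We may assume $0<p_1<1$, because the models with $p_1=0$ or $1$ are definable from the one with $p_1=1/2$ using $S$.

Our structures are now graphs with an injective partial function $S$ that has no cycle of length $1$ or $2$. Regard such a structure as a multigraph, with its $E$-edges and with $d=\lceil1/\alpha\rceil$ parallel *$S$-edges* between each vertex and its successor. Section 2 applies as written. Lemma 6 holds with the same proof for sets of possible edges of both kinds. By Lemma 1,
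$$\text{the }S\text{-neighbours of a vertex of }\mathrm{cl}_t(A)\text{ lie in }\mathrm{cl}_{t+d}(A).\tag{6}$$

In a template, we now require that no $S$-edge leave a block and that no block contain an $S$-cycle. Each block is thus a disjoint union of directed $S$-paths, possibly with one vertex. Placements must preserve $S$ on these paths.

The paths of a copy necessarily continue in the ambient structure, so some spoilers are unavoidable. A *tail* is a spoiler that consists of $S$-edges and has exactly one vertex in $A\cup X$, called its *base*. We now call a copy *$t$-generic* if all its $t$-spoilers are tails.

### The extension axioms still hold

Make two changes in the proof of Proposition 7.

First, a slot now puts the $S$-paths of a block on intervals, with consecutive intervals at distance $t+1$. Prescribed edges inside a block still have probability $\Theta(1)$.

Second, threats are required to contain an $E$-edge. Each then occurs with probability at most $\max(p_1,p_2)<1$, which replaces the bound $p_2$.

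It remains to check that a spoiler of $g_i$ that is not a tail contains an $i$-threat. A spoiler with no $E$-edge spans an interval of diameter at most $t$, so it misses $A$. It cannot contain two vertices of $X_i$: they would lie on the same $S$-path, and it would contain a prescribed edge. So it is a tail.

In any other spoiler, follow a path from $X_i$ up to and including its first $E$-edge. Every edge used has an end within distance $t$ of $X_i$, so none is deleted with $P_\sigma$. The remaining component that contains these edges is an $i$-threat. The rest of the proof is unchanged.

### The replacement for Lemma 4

Consider an $(s+1)$-generic copy. Let $F$ be rigid over some $A_0\subseteq A\cup X$, with $|F|\le t\le s$. After the prescribed edges are deleted, each component of $F$ is a tail or avoids $X$. Let $F^-$ be $F$ with these tails removed and its prescribed edges kept. As in Lemma 4, all edges of $F^-$ at $X$ are prescribed, and
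$$V(F^-)\subseteq X\cup\mathrm{cl}_t(A).\tag{7}$$
Moreover,
$$F^-\text{ is rigid over }A_0,\text{ and each removed tail has its base in }A_0\cup V(F^-).\tag{8}$$
For the first assertion, take disjoint nonempty sets $U_i\subseteq V(F^-)\setminus A_0$, and enlarge each by the tails based in it. The edges of $F$ leaving the enlarged sets are exactly the edges of $F^-$ leaving the original ones. For the second, a tail whose base is outside $V(F^-)$ is a component of $F$. It therefore touches $A_0$, necessarily at its base.

Lemma 4(b) now follows as before, using $F^-$ and $A_0=A$. The proof of Lemma 4(c) also stands, since the spoilers it exhibits have at least two vertices in $A\cup X$.

### The back-and-forth

Let $T$ now be the set of all sentences that hold with high probability in the model under consideration. On the line, use only tuples that begin with the first and last vertices, which are definable. Make three changes in the proof of Proposition 5.

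**In Steps 1 and 2,** take $D=\mathrm{cl}_{t+d}(\bar ab)$. By (6), the following statement holds in $L\cup N$:
$$\text{every vertex of }\mathrm{cl}_t(\bar ab)\setminus\bar a\text{ has a successor and a predecessor.}\tag{9}$$
Choose $r$ to be at least its quantifier rank as well.

**In Step 3,** add two conditions: no $S$-edge joins two of the sets $\bar c,N_1,\dots,N_k$, and no $N_j$ is the whole universe. The first holds in $M$ because $S$-neighbours lie in the same cluster. The second is clear if $\bar a$ is nonempty. If $\bar a$ is empty, Step 1 gives $N_j\subseteq\mathrm{cl}_u(\{v\})$ for some $u$ and $v$. Then Lemma 4(b), for the edgeless template with one root and one other vertex, gives a vertex outside $N_j$.

The resulting sentence holds with positive probability for infinitely many $n$, since otherwise its negation would be in $T$. A proper subset of a finite line or circle contains no $S$-cycle. So we again obtain a safe template.

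**In Step 4,** only (4) needs a new proof. By composition, (9) holds for $\bar a'b'$ in $H'=L'\cup X$. Let $F$ be rigid over $\bar a'b'$ in $M'$, with $|F|\le t$. By (7),
$$V(F^-)\subseteq X\cup\mathrm{cl}_t(\bar c')\subseteq H'.$$
Suppose a tail was removed, with base $x\in X$. By (8), $x$ belongs to $\mathrm{cl}_t(\bar a'b')$ as computed in $H'$. By (9), both $S$-neighbours of $x$ are in $H'$, and by Lemma 4(c) they are in $\bar c'\cup X$. But the tail contains an $S$-neighbour of $x$ outside $\bar c'\cup X$, a contradiction. So $F=F^-$, and (4) holds.

Thus $\bar a\approx\bar a'$ implies that $(M,\bar a)$ and $(M',\bar a')$ are elementarily equivalent.

### Proof of Theorem B

On the circle, the empty tuples are related. So $T$ is complete, which is part 2.

On the line, two models of $T$ are elementarily equivalent whenever their endpoint pairs satisfy the same local formulas. By compactness, every sentence is equivalent modulo $T$ to a local formula of the endpoints. It therefore suffices to show that the probability of $\varphi(1,n)$ converges when $\varphi$ is $t$-local.

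Choose $\beta<\gamma<\alpha$ as in Proposition 7, and fix an integer $\lambda\ge1$. Consider the event that some rigid set over $\{1,n\}$ with at most $t$ edges has an edge longer than $\lambda$. By Lemma 6, it has probability $O(\lambda^{\gamma-\alpha})$, uniformly in $n$.

Outside this event, $\mathrm{cl}_t(\{1,n\})$ lies in the set $W$ of vertices within distance $t\lambda$ of an endpoint. Then $\varphi(1,n)$ has the same truth value in $W$ as in the whole structure.

For large $n$, the set $W$ consists of two intervals of fixed length. Their induced structures are independent, with distributions that do not depend on $n$. The probability of an edge between them tends to $0$. So $\Pr(W\models\varphi(1,n))$ converges.

Hence the upper and lower limits of the probability of $\varphi(1,n)$ differ by $O(\lambda^{\gamma-\alpha})$. Letting $\lambda\to\infty$ proves part 1. ∎
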